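\documentclass[a4paper,twoside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\bb}{\mathbb}
\newcommand{\op}{\operatorname}
\newcommand{\mt}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\hh}{\mathfrak H}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{Cor1}[theoremalpha]{Corollary}
\newtheorem{question}{Question}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Lem}[Teo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Oss}[Teo]{Remark}

\begin{document}
\title[Subvarieties of the universal abelian variety]{Subvarieties of the universal abelian variety and the Franchetta conjecture over ramified covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

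\begin{abstract}
We show that a non-torsion subvariety of codimension $p\geq 12$ of the universal abelian variety, if it is equidimensional over $\ms A_g$, has fibers of class at least $p!$ times the minimal class. As a consequence, for $g\geq 9$ the relative Picard group of the universal abelian variety does not grow over any finite cover of $\ms A_g$ of degree less than $2^{g-1}(2^g-1)$, and this bound is sharp. For $g\geq 12$ its rank does not grow in degree less than $g!$. We also prove that the abelian Franchetta conjecture holds over every generically finite cover of $\ms A_{g,n}$ of degree at most $(g-1)(g-2)/2$, for $g\geq4$ and all $n$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Franchetta's conjecture, now a theorem \cite{AC87,Mes87}, says that the only line bundles on the generic curve of genus $g$ are the powers of the canonical one. Fringuelli and Pirisi \cite{FP} proved its analogue for the universal abelian variety $\pi:\ms X_{g,n}\to\ms A_{g,n}$ over the moduli stack of principally polarized abelian varieties with level $n$-structure, for $g\geq 4$. Let $\theta$ be the class of the polarization and let $\mt L_\Lambda$ be the rigidified canonical line bundle, whose class on the fibers is $2\theta$. Their theorem, the \emph{abelian Franchetta conjecture}, states that the group of rational sections of the relative Picard scheme is $(\bb Z/n\bb Z)^{2g}\oplus\bb Z$, where the generator of the free part has class $\theta$ for even $n$ and $2\theta$ for odd $n$. Without level structure they obtain
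$$
\Pic(\ms X_g)/\Pic(\ms A_g)=\bb Z[\mt L_\Lambda].
$$
The degree zero part of this result rests on the theorem of Shioda and Silverberg \cite{Shi72,Sil85}, by which the only way to choose one point on every abelian variety is to take a torsion point.

If we may choose several points, or a subvariety of higher codimension, then complete intersections give many other possibilities. It is natural to ask whether there are any small ones.

\begin{question}
How large must the degree of a cover of $\ms A_{g,n}$ be for the universal abelian variety to acquire a new line bundle?
\end{question}

\begin{question}
How small can the class of a subvariety be, if the subvariety is to be chosen on all principally polarized abelian varieties at once?
\end{question}

The difficulty in the first question is that the cover is not given in advance and can have arbitrary ramification. Mok and To \cite{MT93} bound the Mordell--Weil rank of a cover in terms of its ramification, but this gives nothing in terms of the degree. Voisin \cite{Voi26} has recently solved the corresponding problem for double covers of $\ms M_4$. She also proved that on a very general abelian variety of dimension at least $4$, a divisor whose square vanishes in the Chow ring is torsion, and this is the statement relevant to double covers of $\ms A_{g,n}$. For unramified multisections of the universal plane cubic, a problem of Farb, see \cite{Far23,BC21}. The classes of subvarieties of a very general abelian variety are studied in \cite{Deb94,EGFS,ES26}.

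Let $\ms Z\subset\ms X_g$ be an integral closed substack of codimension $p\geq 1$ which dominates $\ms A_g$. Its general fiber has class
$$
c(\ms Z)\cdot\frac{\theta^p}{p!}
$$
for a positive integer $c(\ms Z)$. When $p=g$ we call $\ms Z$ a \emph{multisection}, and $c(\ms Z)$ is its degree. We say that $\ms Z$ is \emph{equidimensional} if all its fibers have dimension $g-p$, and that it is \emph{torsion} if it lies in $\ms X_g[N]$ for some $N\geq1$. The following is our main theorem.

\begin{theoremalpha}\label{main}
Let $\ms Z\subset\ms X_g$ be an integral closed substack of codimension $p$, equidimensional over $\ms A_g$ and not torsion. Let $b$ be the least positive integer with $b(b+1)/2\geq p$. Then
$$
c(\ms Z)\ \geq\ D(p):=6^{p-b}\,(p-b)!.
$$
In particular $c(\ms Z)\geq p!$ for $p\geq 12$.
\end{theoremalpha}

The bound does not depend on $g$, and $D(p)=(6-o(1))^p\,p!$. So the factorial growth seen in complete intersections is forced on every equidimensional family, the torsion points being the only exception.

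By a \emph{cover} we mean a dominant, representable, generically finite morphism $\ms B\to\ms A_{g,n}$ from an integral Deligne--Mumford stack. We write $\ms X_{\ms B}$ for the pullback of the universal abelian variety. For finite covers of $\ms A_g$, with any ramification and any singularities, Theorem \ref{main} gives an exact answer to the first question.

\begin{Cor1}\label{finite}
Let $g\geq 9$ and let $\ms B\to\ms A_g$ be a finite cover of degree $d$.
\begin{enumerate}[(i)]
\item If $d<2^{g-1}(2^g-1)$, then $\Pic(\ms X_{\ms B})/\Pic(\ms B)=\bb Z[\mt L_\Lambda]$. This fails for the cover of odd theta characteristics, whose degree is $2^{g-1}(2^g-1)$.
\item If $d<D(g)$, for example if $g\geq 12$ and $d<g!$, then $\Pic(\ms X_{\ms B})/\Pic(\ms B)$ has rank one.
\item Every nonzero multisection which is finite over $\ms A_g$ has degree at least $2^{2g}-1$. Equality holds only for the multisection of points of order two.
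\end{enumerate}
\end{Cor1}

For arbitrary covers and arbitrary level we prove a quadratic bound.

\begin{theoremalpha}\label{rational}
Let $g\geq 4$ and $n\geq 1$. Let $\ms B\to\ms A_{g,n}$ be a cover of degree at most $(g-1)(g-2)/2$. Then every rational section of the relative Picard scheme of $\ms X_{\ms B}\to\ms B$ is pulled back from $\ms A_{g,n}$. Thus the abelian Franchetta conjecture holds over $\ms B$.
\end{theoremalpha}

Theorem \ref{main} makes essential use of abelian varieties with many automorphisms. We do not know whether a factorial bound, or even an exponential one, holds for non-torsion multisections which are not finite, or at level $n\geq 3$. We also do not claim that the constant $D(p)$ is optimal. See Remark \ref{examples}.

Here is the idea of the proof of Theorem \ref{main}, in the case of a multisection. Let $E$ be the elliptic curve with $j$-invariant $0$ and put $a=g-b$. Restrict $\ms Z$ to the locus of products $E^a\times B$, with $B\in\ms A_b$, and project it to $E^a$. The image of each fiber is stable under the automorphism group of the polarized variety $E^a$, which has order $6^aa!$. If the projection is dominant, a general fiber therefore contains a free orbit. The problem is to prove dominance, since along such a special locus $\ms Z$ could collapse into the fixed loci of the group.

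We do this by comparison with the other loci along which an isogeny factor of dimension $a$ is constant, which we call rational slices. The mixed Ax--Schanuel theorem gives dominance along \emph{some} rational slice. A curvature computation turns this into the nonvanishing of a cohomology class on that slice. The Vogan--Zuckerman classification shows that this class is given by the same polynomial in the $\lambda$-classes on \emph{every} rational slice. Hence it is also nonzero on the slice of products $E^a\times B$, and this forces dominance there.

Several of the tools come from earlier work. Restriction to loci with a constant isogeny factor, combined with Mumford's trace of two-forms, is the method of Pirola, Voisin and Martin for bounding gonality \cite{Pir89,Voi18,Mar20}, and it underlies Theorem \ref{rational}. Our use of Ax--Schanuel is modelled on the study of the Betti map in \cite{ACZ20,Gao20}. Bergeron and Li \cite{BL19} applied automorphic cohomology to the generalized Franchetta conjecture for K3 surfaces. We detect classes on open moduli spaces by the $\lambda_g$-pairing of Canning, Molcho, Oprea and Pandharipande \cite{CMOP}.

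Section \ref{sec:slices} introduces slices. In Section \ref{sec:class} we compute the part of the class of a subvariety that they detect, and in Section \ref{sec:proj} we prove that it is nonzero. Section \ref{sec:finite} contains the proofs of Theorem \ref{main} and Corollary \ref{finite}, and Section \ref{sec:mw} that of Theorem \ref{rational}.

Everything is over the complex numbers. Cohomology has rational coefficients unless others are indicated.

\section{Slices of the universal abelian variety.}\label{sec:slices}

Let $V_{\bb Z}=\bb Z^{2g}$ with its standard symplectic form $\psi$, let $V=V_{\bb Z}\otimes\bb Q$, and let $\vartheta\in\bigwedge^2V$ be the bivector dual to $\psi$. A point $\tau$ of the Siegel space $\hh_g$ gives an identification
$$
V_{\bb R}\longrightarrow\bb C^g,\qquad (x,y)\longmapsto w=x+\tau y,
$$
hence a complex structure on $V_{\bb R}$. We choose the sign of $\psi$ so that it is a polarization. The complex linear forms $(x,y)\mapsto u^t(x+\tau y)$, for $u\in\bb C^g$, make up a Lagrangian subspace $F_\tau\subset V_{\bb C}^\vee$.

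Fix $n\geq 3$. We write $A=\ms A_{g,n}=\Gamma(n)\backslash\hh_g$ and $X=\ms X_{g,n}$. Both are smooth quasi-projective varieties. The $r$-th fiber power of $X$ over $A$ has a uniformization
$$
\op{unif}:\hh_g\times(\bb C^g)^r\longrightarrow X^r.
$$
Let $\bb V=(R^1\pi_*\bb Q)^\vee$, a variation of Hodge structure of weight $-1$ with fiber $V$. The classes $\lambda_i$ are the Chern classes of the Hodge bundle.

\begin{Def}
Let $g=a+b$, let $\tau_0\in\hh_g$, and let $U\subset\bb C^g$ be a subspace of dimension $a$. The \emph{slice of type $(a,b)$} attached to $(\tau_0,U)$ is
$$
\hh(\tau_0,U)=\{\tau\in\hh_g\mid(\tau-\tau_0)U=0\}.
$$
\end{Def}

Let $F_0\subset F_{\tau_0}$ be the subspace corresponding to $U$. The slice consists of the points $\tau$ with $F_0\subset F_\tau$. The common kernel $V_1\subset V_{\bb R}$ of the forms in $F_0$ is a complex subspace for $\tau_0$. Hence it is symplectic, of real dimension $2b$. Put $V_0=V_1^\perp$. Along the slice, $V_{\bb R}=V_0\oplus V_1$ is a sum of complex subspaces. The complex structure on $V_0$ is constant, and the one on $V_1$ runs over the Siegel space of $V_1$. We say that the slice is \emph{rational} if $V_1$ is defined over $\bb Q$.

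\begin{Lem}\label{dense}
The pairs $(\tau_0,U)$ giving rational slices are dense in $\hh_g\times\op{Gr}(a,\bb C^g)$.
\end{Lem}
\begin{proof}
A pair is the same as a point $\tau_0$ together with a subspace $V_1$ which is complex of dimension $b$ for $\tau_0$. The group $\op{Sp}(V_{\bb R})$ acts continuously on these data. It is transitive on symplectic subspaces of dimension $2b$, and $\op{Sp}(V)$ is dense in it. So $V_1$ can be made rational by elements arbitrarily close to the identity.
\end{proof}

Consider a rational slice and choose a rational symplectic basis of $V_1$. For a sufficiently divisible $N\geq3$, the principal congruence subgroup of level $N$ of $\op{Sp}_{2b}(\bb Z)$, acting trivially on $V_0$, is contained in $\Gamma(n)$. We get a morphism
$$
\iota:S=\ms A_{b,N}\longrightarrow A,
$$
which we also call a rational slice. Let $\pi_S:X_S\to S$ be the pullback of $X$. It is isogenous to the product of a constant abelian variety with the universal abelian variety of $S$. In particular $\iota^*\lambda_i$ is the class $\lambda_i$ of $\ms A_{b,N}$.

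The \emph{fixed part} $A_0$ is the quotient of $V_{\bb R}/V_1\cong V_0$ by the image of $V_{\bb Z}$. It is an abelian variety of dimension $a$, and $\psi|_{V_0}$ defines an ample rational class $\theta_0$ on it. There is a projection
$$
q:X_S\longrightarrow A_0,
$$
given on universal covers by $(\tau,w)\mapsto(u\mapsto u^tw)\in U^\vee$.

We fix a smooth projective toroidal compactification $\overline S$ of $S$, with simple normal crossing boundary, which maps to a toroidal compactification of $\ms A_b$.

\section{The cohomology class of a subvariety.}\label{sec:class}

In this section $g\geq 3$. By a \emph{Hodge class of weight $2l$} in a mixed Hodge structure we mean a rational class in $W_{2l}\cap F^l$.

\begin{Lem}\label{vz}
Let $0\leq m\leq g-2$ and $0\leq s\leq g$. Every Hodge class of weight $2m-2s$ in $H^{2m}(A,\bigwedge^{2s}\bb V)$ has the form $\alpha\otimes\vartheta^s$, where $\alpha$ is a polynomial in the classes $\lambda_i$.
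\end{Lem}
\begin{proof}
The representation $\bigwedge^{2s}V$ is the sum of $\bb Q\vartheta^s$ and of irreducible representations $V_{(1^i)}$ of highest weight $(1,\dots,1,0,\dots,0)$, where the number $i$ of ones is even and at least $2$.

The weight $2m-2s$ is the lowest possible one. By Zucker's conjecture \cite{Loo88,SS90}, the lowest weight part of the cohomology is the image of the $L^2$-cohomology, and the map from $L^2$-cohomology is a morphism of mixed Hodge structures \cite[Theorem 5.4]{HZ01}. By \cite{BCa83}, the $L^2$-cohomology is the sum of the $(\mathfrak g,K)$-cohomology groups of the representations in the discrete spectrum of $\Gamma(n)\backslash\op{Sp}_{2g}(\bb R)$.

We recall from \cite{VZ84} which unitary representations have cohomology with coefficients in $V_{(1^i)}$, allowing $i=0$. Each is attached to a vector $x\in\bb R^g$ such that some extremal weight of $V_{(1^i)}$ vanishes at all the coordinates where $x$ does. Its cohomology lies in bidegrees $(R^++l,R^-+l)$ with $l\geq0$, where
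$$
R^{\pm}=\#\{(j,j')\mid j\leq j',\ \pm(x_j+x_{j'})>0\}.
$$
The vector $x=0$ gives the trivial representation.

Let $t$ be the number of nonzero coordinates of $x$, so that $t\geq i$. At most $t^2/4$ pairs of nonzero coordinates have sum zero. Hence
$$
R^++R^-\ \geq\ \frac{t(2g-t+1)}2-\frac{t^2}4.
$$
The right hand side is concave in $t$. It equals $2g-2$ at $t=2$, and $2g-2+(g-2)(g-4)/4>2g-3$ at $t=g$. So $R^++R^-\geq 2g-2>2m$ whenever $t\geq2$. Therefore the summands $V_{(1^i)}$ with $i\geq 2$ have no $L^2$-cohomology in degree $2m$.

It remains to consider classes of type $(m,m)$ with constant coefficients. If $t=1$, then $(R^+,R^-)$ is $(g,0)$ or $(0,g)$, so the type $(m,m)$ does not occur. Only the trivial representation is left. It contributes the invariant forms on $\hh_g$, and these are polynomials in the Chern forms of the Hodge bundle.
\end{proof}

The identity of $\bigwedge^jV$ can be seen as a constant $j$-form on $V_{\bb R}$ with values in $\bigwedge^jV$. Its pullback to $\hh_g\times V_{\bb R}$ is invariant under $\Gamma(n)\ltimes V_{\bb Z}$ and defines a class
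$$
\upsilon_j\in H^j\bigl(X,\pi^*\textstyle\bigwedge^j\bb V\bigr).
$$
Pullback by multiplication by $2$ acts on $R^i\pi_*\bb Q$ as $2^i$, so its eigenspaces split the Leray filtration into mixed Hodge substructures. The class $\upsilon_j$ is the identity element of the summand $H^0(A,\op{End}\bigwedge^j\bb V)$. Thus it is a Hodge class of weight $0$.

\begin{Prop}\label{class}
Let $Z$ be an algebraic cycle of codimension $g-k$ on $X$. Let $s\leq g$ be such that $0\leq s-k\leq g-2$. There is a polynomial $\alpha$ in the classes $\lambda_i$ such that, for every rational slice $\iota:S\to A$ and every $\xi\in H^{2s}(A_0,\bb C)\subset\bigwedge^{2s}V_{\bb C}^\vee$,
$$
\pi_{S*}\bigl([Z]|_{X_S}\cup q^*\xi\bigr)=\langle\xi,\vartheta^s\rangle\;\iota^*\alpha\qquad\text{in }H^{2s-2k}(S,\bb C).
$$
\end{Prop}
\begin{proof}
The class $\pi_*([Z]\cup\upsilon_{2s})\in H^{2s-2k}(A,\bigwedge^{2s}\bb V)$ is a Hodge class of weight $-2k$. By Lemma \ref{vz} it equals $\alpha\otimes\vartheta^s$. On $S$ the element $\xi$ is a flat section of $\iota^*\bigwedge^{2s}\bb V_{\bb C}^\vee$, and its contraction with $\upsilon_{2s}$ is $q^*\xi$. Pull the equality back to $S$ and contract it with $\xi$. Since $\pi$ is smooth and proper, pushforward commutes with this pullback.
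\end{proof}

\begin{Def}
For a cycle $Z$ of codimension $g-k$ on $X$ and a rational slice $S$ of type $(a,b)$, put
$$
\varepsilon_S(Z)=\pi_{S*}\bigl([Z]|_{X_S}\cup q^*\theta_0^a\bigr)\in H^{2a-2k}(S).
$$
\end{Def}

\begin{Prop}\label{transfer}
Suppose that $0\leq a-k\leq g-2$. If $\varepsilon_S(Z)\neq0$ for one rational slice $S$ of type $(a,b)$, then the same holds for all of them.
\end{Prop}
\begin{proof}
Apply Proposition \ref{class} with $s=a$. The number $\langle\theta_0^a,\vartheta^a\rangle$ is nonzero, because $\psi|_{V_0}$ is nondegenerate. The class $\iota^*\alpha$ is the pullback of a polynomial in the $\lambda$-classes of $\ms A_b$, and this polynomial does not depend on the slice. Finally, $H^*(\ms A_b)\to H^*(\ms A_{b,N})$ is injective for every $N$.
\end{proof}

\section{The projection to the fixed part.}\label{sec:proj}

We now find a slice on which $\varepsilon_S(Z)$ is nonzero. The input is the following consequence of Gao's mixed Ax--Schanuel theorem, which is proved in \cite{Gao20} for all mixed Shimura varieties of Kuga type. Recall that an irreducible subvariety of $X^r$ is \emph{bi-algebraic} if the components of its preimage under $\op{unif}$ are algebraic.

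\begin{Teo}[Gao]\label{axs}
Let $F\subset\hh_g\times(\bb C^g)^r$ be an irreducible analytic subset. Let $B$ be the smallest bi-algebraic subvariety of $X^r$ containing $\op{unif}(F)$. Then
$$
\dim F^{\op{Zar}}+\dim\op{unif}(F)^{\op{Zar}}\ \geq\ \dim F+\dim B.
$$
\end{Teo}

We also use the description of bi-algebraic subvarieties \cite[Proposition 1.1]{Gao17}, \cite[\S3]{Gao20}. The image of $B$ in $A$ is weakly special. If this image contains a Hodge generic point, it is that point or the whole of $A$, since $\op{Sp}_{2g}$ is almost simple. If it is $A$, then $B$ is a torsion translate of an abelian subscheme. The geometric generic fiber of $X$ has endomorphism ring $\bb Z$. So in the last case either $B=X^r$, or $B$ lies in the kernel of a homomorphism
\begin{equation}\label{hom}
X^r\longrightarrow X,\qquad(x_1,\dots,x_r)\longmapsto\sum c_ix_i,\qquad(c_1,\dots,c_r)\in\bb Z^r\setminus\{0\}.
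\end{equation}

\begin{Lem}\label{proper}
Let $Z\subset X^r$ be an irreducible subvariety which dominates $A$ and on which no homomorphism \eqref{hom} vanishes. Let $z=(\tau_0,w_0)$ be a point of $\widetilde Z=\op{unif}^{-1}(Z)$ lying over a very general point of $Z$. Let $W\subset\hh_g\times(\bb C^g)^r$ be any affine linear subspace through $z$. Then every irreducible component $F$ of $W\cap\widetilde Z$ through $z$ either lies in $\{\tau=\tau_0\}$ or has dimension at most $\dim Z-\op{codim}W$.
\end{Lem}
\begin{proof}
We may assume that $\tau_0$ is Hodge generic and that $\op{unif}(z)$ is in the kernel of none of the countably many homomorphisms \eqref{hom}. If $F$ does not lie in $\{\tau=\tau_0\}$, the description above gives $B=X^r$. Theorem \ref{axs} then gives $\dim W+\dim Z\geq\dim F+\dim X^r$.
\end{proof}

Next we describe where the top Chern form of the Hodge bundle is positive. Let $c_j$ be the Chern forms of the Hodge bundle on $\hh_b$, for the Hodge metric. For $v\in\bb C^b$ put
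$$
\Phi(v)=(d\tau\cdot v)_1\wedge\dots\wedge(d\tau\cdot v)_b.
$$
For $v\neq0$ this is a nonzero decomposable $b$-form. Its kernel is the space of symmetric matrices which annihilate $v$.

\begin{Lem}\label{chern}
The form $c_1$ is a K\"ahler form. At each point, $c_b$ is a positive multiple of the average of $i^{b^2}\Phi(v)\wedge\overline{\Phi(v)}$ with respect to a nondegenerate Gaussian measure on $\bb C^b$.
\end{Lem}
\begin{proof}
After a real linear change of coordinates we may suppose that $\op{Im}\tau$ is the identity at the given point. The Hodge metric has matrix $\op{Im}\tau$, up to a constant. So, up to a positive constant and transposition, $i$ times its curvature matrix is
$$
\Theta_{jj'}=i\sum_ld\tau_{jl}\wedge d\overline\tau_{j'l}.
$$
Its trace is a K\"ahler form. For $\mathbf l=(l_1,\dots,l_b)$ put $\Phi_{\mathbf l}=d\tau_{1l_1}\wedge\dots\wedge d\tau_{bl_b}$. Expand the determinant. The sign of each permutation is cancelled by reordering the antiholomorphic factors, and we get
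$$
\det\Theta=i^{b^2}\sum_{\mathbf l}\sum_{\sigma\in\mathfrak S_b}\Phi_{\mathbf l}\wedge\overline{\Phi_{\mathbf l\circ\sigma}}.
$$
On the other hand $\Phi(v)=\sum_{\mathbf l}v_{l_1}\cdots v_{l_b}\Phi_{\mathbf l}$. For the standard Gaussian measure, the average of $v_{l_1}\cdots v_{l_b}\overline v_{l'_1}\cdots\overline v_{l'_b}$ is the number of permutations $\sigma$ with $\mathbf l'=\mathbf l\circ\sigma$. The two expressions therefore agree.
\end{proof}

Let $Z\subset X$ be a reduced closed subscheme of pure codimension $g-k$, all of whose fibers have dimension $k$. For any rational slice, every irreducible component $Y$ of $Z\times_AS$ has dimension at least $k+\dim S$. So it has exactly this dimension and it dominates $S$. Since the intersection is proper,
\begin{equation}\label{effective}
[Z]|_{X_S}=\sum_Yn_Y[Y]\qquad\text{with all }n_Y\geq1.
\end{equation}
This is how equidimensionality enters the argument.

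\begin{Prop}\label{nonzero}
Let $Z$ be as above, and suppose that some component of $Z$ is not torsion. Let $g=a+b$ with $1\leq a-k\leq b(b-1)/2$. Then $\varepsilon_S(Z)\neq0$ for every rational slice $S$ of type $(a,b)$.
\end{Prop}
\begin{proof}
The hypothesis gives $b\geq2$, so $g\geq 3$ and $a-k\leq g-2$. By Proposition \ref{transfer} it is enough to find one such slice. Put
$$
e=\frac{b(b-1)}2+k-a\geq0.
$$

\emph{Step 1: the choice of the slice.} Let $\widetilde Z=\op{unif}^{-1}(Z)$. Consider triples $(z,U,U')$, where $z=(\tau_0,w_0)$ is a point at which $\widetilde Z\to\hh_g$ is smooth, and $U\subset U'\subset\bb C^g$ are subspaces of dimensions $a$ and $a+1$. Let $\widetilde q:\widetilde Z\to U^\vee$ be the map $(\tau,w)\mapsto(u\mapsto u^tw)$. Let $\widetilde Z'$ be the part of $\widetilde Z$ over the smaller slice $\hh(\tau_0,U')$. Near $z$ it is a manifold of dimension $k+b(b-1)/2=a+e$. We look for a triple such that:
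\begin{enumerate}[(i)]
\item $d\widetilde q$ is injective on the tangent space at $z$ to the fiber $\widetilde Z\cap\{\tau=\tau_0\}$;
\item $d\widetilde q:T_z\widetilde Z'\to U^\vee$ is surjective.
\end{enumerate}

Take $z$ over a very general point of a non-torsion component. Since $k\leq a$, condition (i) holds for a general $U$. Take any $U'$ containing it. The fiber of $\widetilde q|_{\widetilde Z'}$ through $z$ is the intersection of $\widetilde Z$ with an affine linear subspace $W$, and $\dim Z-\op{codim}W=e$. By (i), the point $z$ is isolated in the intersection of this fiber with $\{\tau=\tau_0\}$. So by Lemma \ref{proper} the fiber has dimension at most $e$ at $z$. By semicontinuity of the fiber dimension, $\widetilde q|_{\widetilde Z'}$ has rank $a$ at points arbitrarily close to $z$. Replacing $z$ by one of these, we obtain (i) and (ii).

Both conditions are open on the space of triples, and this space maps openly to $\hh_g\times\op{Gr}(a,\bb C^g)$. By Lemma \ref{dense} we can arrange that $\hh(\tau_0,U)$ is rational. Let $S$ be the resulting slice.

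\emph{Step 2: an intersection number.} For each component $Y$ in \eqref{effective} choose a smooth projective model $\overline Y$ with morphisms $f:\overline Y\to\overline S$ and $q:\overline Y\to A_0$, such that the preimage of the boundary has normal crossings. We have $\dim Y=a+b+e$. Define
$$
I=\sum_Yn_Y\int_{\overline Y}q^*\theta_0^a\cup f^*(\lambda_b\lambda_1^e)=\int_{\overline S}\overline\varepsilon\cup\lambda_b\lambda_1^e,\qquad\text{where}\quad\overline\varepsilon=\sum_Yn_Yf_*q^*\theta_0^a.
$$
The class $\overline\varepsilon$ restricts to $\varepsilon_S(Z)$ on $S$. If $\varepsilon_S(Z)=0$, then $\overline\varepsilon$ is a sum of classes pushed forward from the components of the boundary \cite[8.2.8]{Del74}. The class $\lambda_b$ vanishes on the boundary \cite[Theorem 3]{CMOP}, so in that case $I=0$. Thus it suffices to prove that $I>0$.

\emph{Step 3: positivity.} The Hodge metric is good in the sense of Mumford, and it remains good after pullback to $\overline Y$. Hence $I$ can be computed by integrating Chern forms over the preimage of $S$ \cite[Proposition 1.3, Theorems 1.4 and 3.1]{Mum77}. The class $\theta_0^a$ is represented by $i^{a^2}\omega\wedge\overline\omega$ for a nonzero holomorphic $a$-form $\omega$ on $A_0$.

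Fix a point and a unitary coframe for $c_1$ at its image in $S$. By Lemma \ref{chern}, the integrand at that point is, up to a positive constant, the average over $v$ of
$$
\sum_\eta i^{(a+b+e)^2}\,\Omega_{v,\eta}\wedge\overline{\Omega_{v,\eta}},\qquad\Omega_{v,\eta}=q^*\omega\wedge f^*\Phi(v)\wedge f^*\eta,
$$
where $\eta$ runs over the products of $e$ distinct members of the coframe. Each $\Omega_{v,\eta}$ is of top holomorphic degree on $Y$. So the integrand is nonnegative everywhere, and it is positive wherever some $\Omega_{v,\eta}$ is nonzero.

We check that this happens at the point given by $z$. The tangent space to $S$ is the space of symmetric bilinear forms on $\bb C^g/U$. Take for $v$ a generator of $U'/U$. Since $Y\to S$ is smooth at $z$, the form $f^*\Phi(v)$ is nonzero there, with kernel $T_z\widetilde Z'$. By (ii), $q^*\omega$ is nonzero on this kernel, and its own kernel $T''\subset T_z\widetilde Z'$ has dimension $e$. By (i), $T''$ injects into the tangent space of $S$. Hence some $f^*\eta$ is nonzero on $T''$, and $\Omega_{v,\eta}\neq0$. We conclude that $I>0$.
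\end{proof}

\section{Equidimensional subvarieties and finite covers.}\label{sec:finite}

Let $E$ be the elliptic curve with $\op{Aut}(E)=\mu_6$, and let $\theta_0$ be the product polarization on $E^a$. The group $G=\mu_6^a\rtimes\mathfrak S_a$ acts faithfully on $(E^a,\theta_0)$. Since $E/\mu_6=\bb P^1$, the quotient map is
$$
\rho:E^a\longrightarrow\op{Sym}^a\bb P^1=\bb P^a,\qquad\deg\rho=6^aa!,\qquad c_1\bigl(\rho^*\mt O(1)\bigr)=6\theta_0.
$$

\begin{Lem}\label{stable}
Let $W\subset E^a$ be a $G$-stable reduced closed subscheme of pure dimension $k$ which meets the open set where $G$ acts freely. Then $\theta_0^k\cdot W\geq6^{a-k}a!$.
\end{Lem}
\begin{proof}
Let $W_0$ be a component meeting this open set. The cycle $\rho_*[W]$ contains $\rho(W_0)$ with multiplicity $|G|$. So $(6\theta_0)^k\cdot W=\deg\rho_*[W]\geq6^aa!$.
\end{proof}

\begin{Lem}\label{numbers}
We have $D(p)\geq p!$ for $p\geq12$, and $D(p)>2^{2p}$ for $p\geq9$.
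\end{Lem}
\begin{proof}
The first inequality reads $6^{p-b}\geq p(p-1)\cdots(p-b+1)$. For $p=12$ it is $6^7\geq95040$. For $13\leq p\leq15$ we have $b=5$ and $6^8\geq15!/10!$. For $16\leq p\leq21$ we have $b=6$ and $6^{10}\geq21!/15!$. For $b\geq7$ we have $p\leq b(b+1)/2\leq6^{(b-3)/2}$ and $p-b>b(b-3)/2$, so $p^b\leq6^{p-b}$.

The second inequality follows from the first for $p\geq12$. In the remaining cases $D(9)=933120>2^{18}$ and $D(10)=D(11)=33592320>2^{22}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $k=g-p$ and $a=g-b$, so that $0\leq a-k=p-b\leq b(b-1)/2$. If $p=b$ there is nothing to prove, so assume $a-k\geq1$. Take $n=3$ and let $Z\subset X$ be the preimage of $\ms Z$. It satisfies the hypotheses of Proposition \ref{nonzero}.

Choose a level $3$-structure on $E^a$. The map $B\mapsto E^a\times B$ is a rational slice $S=\ms A_{b,3}\to A$, with fixed part $(E^a,\theta_0)$. Hence $\varepsilon_S(Z)\neq0$. The class $\theta_0^a$ is $a!$ times the class of a point. So, for a general $x\in E^a$ and in the notation of \eqref{effective},
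$$
0\neq\varepsilon_S(Z)=a!\sum_Yn_Y\,\pi_{S*}\bigl[Y\cap q^{-1}(x)\bigr].
$$
Therefore there is a component $Y$ which dominates $E^a$ and such that some component of $Y\cap q^{-1}(x)$ is generically finite over its image in $S$. In other words, $q|_Y$ is dominant and $(q,\pi_S):Y\to E^a\times S$ is generically finite onto its image.

Let $Y^\circ\subset Y$ be the nonempty open set of points at which $(q,\pi_S)$ is quasi-finite and whose image in $E^a$ has trivial stabilizer. Since $Y$ dominates $S$, the fiber over a general point $s\in S$ meets $Y^\circ$. Thus $q(Z_s)$ has a component of dimension $k$ which meets the free locus of $G$.

Now we use that $Z$ comes from the stack $\ms X_g$. The subset $Z_s\subset E^a\times B_s$ is stable under all automorphisms of this polarized abelian variety, and in particular under $G$ acting on the first factor. So Lemma \ref{stable} applies to the union $W$ of the $k$-dimensional components of $q(Z_s)$.

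By \eqref{effective}, the class $c(\ms Z)\theta^p/p!$ on $E^a\times B_s$ is represented by an effective cycle with support $Z_s$. Its pushforward to $E^a$ is the sum of $[W]$ and an effective cycle. A computation in a symplectic basis gives $q^*\theta_0^k\cdot\theta^p/p!=k!\binom ak$. Hence
$$
c(\ms Z)\,\frac{a!}{(a-k)!}\ \geq\ \theta_0^k\cdot W\ \geq\ 6^{a-k}a!.
$$
This says that $c(\ms Z)\geq6^{a-k}(a-k)!=D(p)$. The last assertion is Lemma \ref{numbers}.
\end{proof}

The symmetric line bundles of class $\theta$ on a principally polarized abelian variety correspond to the theta characteristics (see \cite[Section 4]{FP}). These form two orbits under $\op{Sp}_{2g}(\bb Z/2\bb Z)$, of sizes $2^{g-1}(2^g\pm1)$.

\begin{proof}[Proof of Corollary \ref{finite}]
A torsion multisection consists of the points of some exact order $N$. Its degree is $N^{2g}\prod_{\ell\mid N}(1-\ell^{-2g})$, the product being over primes. This number is $2^{2g}-1$ for $N=2$ and is larger for $N>2$. Any other finite multisection has degree at least $D(g)>2^{2g}$, by Theorem \ref{main} and Lemma \ref{numbers}. This proves (iii).

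The group $\Pic(\ms X_{\ms B})/\Pic(\ms B)$ is the group of sections of the relative Picard scheme over $\ms B$. Identify $\ms X_g$ with its dual. Taking the class on a very general fiber gives an exact sequence
$$
0\longrightarrow\ms X_g(\ms B)\longrightarrow\Pic(\ms X_{\ms B})/\Pic(\ms B)\longrightarrow\bb Z\theta,
$$
where $\ms X_g(\ms B)$ denotes the group of sections of $\ms X_{\ms B}\to\ms B$. The image of such a section in $\ms X_g$ is a multisection, finite over $\ms A_g$ and of degree at most $d$. If $d<D(g)$ it is torsion, which proves (ii).

Suppose that $d<2^{g-1}(2^g-1)$. By (iii) we have $\ms X_g(\ms B)=0$. If the middle group were larger than $\bb Z[\mt L_\Lambda]$, it would contain an element $\mt M$ of class $\theta$. Then $\mt M\otimes[-1]^*\mt M^{-1}$ lies in $\ms X_g(\ms B)$, so $\mt M$ is symmetric. Hence $\ms B$ would dominate one of the two covers of theta characteristics, whose degrees exceed $d$. On the other hand, over either of those covers there is a tautological rigidified line bundle of class $\theta$. This proves (i).
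\end{proof}

\begin{Oss}\label{examples}
Non-torsion equidimensional subvarieties exist in every codimension $p\leq g$. One can cut $\ms X_{g,3}$ by general hypersurfaces of high degree, as in \cite[Lemma 3.1]{KV04}, and take the image in $\ms X_g$.

Equidimensionality cannot be dropped from Theorem \ref{main} without changing the constant. Intersecting $p$ general members of the linear system of $\mt L_\Lambda$ on the generic fiber gives non-torsion subvarieties with $c\leq2^pp!$, and $2^pp!<D(p)$ for large $p$. These must have some fibers of excess dimension.
\end{Oss}

\section{The Mordell--Weil group of an arbitrary cover.}\label{sec:mw}

In this section we make no finiteness assumption. Let $n\geq3$ and let $K$ be the function field of $A$. The main step towards Theorem \ref{rational} is the following.

\begin{Teo}\label{gap}
Let $g\geq3$ and let $x\in X(\overline K)$ be a point of infinite order. The conjugates of $x$ over $K$ generate a group of rank at least $(g-1)(g-2)/2$, and
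$$
[K(x):K]>\frac{(g-1)(g-2)}2.
$$
\end{Teo}
\begin{proof}
Let $x_1,\dots,x_d$ be the conjugates of $x$, numbered so that $x_1,\dots,x_r$ is a basis of their span in $X(\overline K)\otimes\bb Q$. Their sum lies in $X(K)$, which is finite by Silverberg's theorem \cite{Sil85}. So $r\leq d-1$, and it suffices to bound $r$. Write $x_l=\sum_{j\leq r}c_{lj}x_j$ in $X(\overline K)\otimes\bb Q$. The matrix
$$
\beta_{jj'}=\sum_{l=1}^dc_{lj}c_{lj'}
$$
is positive definite.

Let $Z\subset X$ be the closure of $x$, and let $Z_r\subset X^r$ be the closure of $(x_1,\dots,x_r)$. Both are finite and \'etale over a dense open set $A^\circ\subset A$. Locally on $A^\circ$ we regard the $x_l$ as holomorphic sections of $X$. We use slices of type $(2,g-2)$, whose dimension is $\delta=(g-1)(g-2)/2$.

No homomorphism \eqref{hom} vanishes on $Z_r$. Take a point $z=(\tau_0,w_0)$ as in Lemma \ref{proper}, lying over $A^\circ$, and take any plane $U\subset\bb C^g$. Near $z$ the set $\op{unif}^{-1}(Z_r)$ is the graph of a holomorphic map $\tau\mapsto(w_1(\tau),\dots,w_r(\tau))$. Consider the germ at $\tau_0$ of
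$$
\hh(\tau_0,U)\longrightarrow(U^\vee)^r,\qquad\tau\longmapsto\bigl(u\mapsto u^tw_j(\tau)\bigr)_{j\leq r}.
$$
By Lemma \ref{proper}, its fiber through $\tau_0$ has dimension at most $\max(0,\delta-2r)$. So it has rank $\min(\delta,2r)$ at some nearby point. This is an open condition on the point and on $U$. By Lemma \ref{dense} there are a rational slice $S$ and a ball $\Delta\subset S^\circ=\iota^{-1}(A^\circ)$ such that
$$
h=(q\circ x_1,\dots,q\circ x_r):\Delta\longrightarrow A_0^r
$$
has rank $\min(\delta,2r)$.

Let $\varphi_1,\varphi_2$ be a basis of the holomorphic one-forms on the abelian surface $A_0$, and put $\omega=\varphi_1\wedge\varphi_2$. Since $\varphi_1$ and $\varphi_2$ lie in a Lagrangian subspace of $V_{\bb C}^\vee$, we have $\langle\omega,\vartheta\rangle=0$. Apply Proposition \ref{class} to $Z$, with $k=0$ and $s=1$. It shows that the trace
$$
\op{Tr}(q^*\omega)=\sum_{l=1}^d(q\circ x_l)^*\omega
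$$
has zero class in $H^2(S^\circ,\bb C)$. The form $q^*\omega$ is holomorphic on a smooth compactification of $Z\times_AS^\circ$, so its trace extends to a holomorphic form on $\overline S$. Holomorphic forms on $\overline S$ inject into the cohomology of any dense Zariski open subset. Hence the trace vanishes identically.

On $\Delta$ we have $(q\circ x_l)^*\varphi_i=\sum_jc_{lj}(q\circ x_j)^*\varphi_i$. The vanishing of the trace therefore says that
$$
h^*\sigma=0,\qquad\text{where}\quad\sigma=\sum_{j,j'}\beta_{jj'}\op{pr}_j^*\varphi_1\wedge\op{pr}_{j'}^*\varphi_2.
$$
Since $\beta$ is invertible, $\sigma$ is a symplectic form on the $2r$-dimensional variety $A_0^r$. So $h$ has rank at most $r$. From $\min(\delta,2r)\leq r$ and $r\geq1$ we get $r\geq\delta$.
\end{proof}

\begin{Lem}\label{orbit}
Let $n\geq1$ and let $y\in V/V_{\bb Z}$ with $ny\neq0$. The orbit of $y$ under $\Gamma(n)$ has at least $2^{2g-1}$ elements.
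\end{Lem}
\begin{proof}
Replacing $y$ by a multiple, we may assume that $ny$ has prime order $\ell$. Then $y=v/\ell n$ with $v\in V_{\bb Z}\setminus\ell V_{\bb Z}$. For $v'\in V_{\bb Z}$, the transvection $t\mapsto t+n\psi(v',t)v'$ lies in $\Gamma(n)$ and sends $y$ to $y+\psi(v',v)v'/\ell$. The classes $v'$ modulo $\ell$ with $\psi(v',v)\equiv1$ give $\ell^{2g-1}$ distinct points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
Let $d$ be the degree of the cover. A rational section of $\ms X_{\ms B}\to\ms B$ gives a multisection of $\ms X_{g,n}$ of degree at most $d$. The components of its preimage in $\ms X_{g,3n}$ also have degree at most $d$, so they are torsion by Theorem \ref{gap}. The fiber of the multisection is then a $\Gamma(n)$-orbit in $V/V_{\bb Z}$ with at most $d<2^{2g-1}$ elements. By Lemma \ref{orbit} it consists of $n$-torsion points. Using the polarization, we conclude that every rational section of $\Pic^0$ over $\ms B$ is one of the $n^{2g}$ torsion sections pulled back from $\ms A_{g,n}$.

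It remains to compare the images in the N\'eron--Severi group $\bb Z\theta$ of a very general fiber. For even $n$, the class $\theta$ is already attained over $\ms A_{g,n}$ by \cite{FP}. For odd $n$, the class $2\theta$ is attained by $\mt L_\Lambda$. Suppose that $n$ is odd and that a rational section $\mt M$ over $\ms B$ has class $\theta$. Then $\mt M\otimes[-1]^*\mt M^{-1}$ is $n$-torsion, so it is the square of an $n$-torsion section $\mt P$. The section $\mt M\otimes\mt P^{-1}$ is symmetric. Since $\Gamma(n)$ surjects onto $\op{Sp}_{2g}(\bb Z/2\bb Z)$, this forces $d\geq2^{g-1}(2^g-1)$, a contradiction.
\end{proof}

\begin{thebibliography}{CMOP}

\bibitem[AC87]{AC87} E. Arbarello and M. Cornalba, \emph{The Picard groups of the moduli spaces of curves}, Topology \textbf{26} (1987).

\bibitem[ACZ20]{ACZ20} Y. Andr\'e, P. Corvaja and U. Zannier, \emph{The Betti map associated to a section of an abelian scheme}, with an appendix by Z. Gao, Invent. Math. \textbf{222} (2020).

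\bibitem[BC21]{BC21} I. Banerjee and W. Chen, \emph{Choosing points on cubic plane curves: rigidity and flexibility}, preprint, 2021.

\bibitem[BCa83]{BCa83} A. Borel and W. Casselman, \emph{$L^2$-cohomology of locally symmetric manifolds of finite volume}, Duke Math. J. \textbf{50} (1983).

\bibitem[BL19]{BL19} N. Bergeron and Z. Li, \emph{Tautological classes on moduli spaces of hyper-K\"ahler manifolds}, Duke Math. J. \textbf{168} (2019).

\bibitem[CMOP]{CMOP} S. Canning, S. Molcho, D. Oprea and R. Pandharipande, \emph{Tautological projection for cycles on the moduli space of abelian varieties}, arXiv:2401.15768.

\bibitem[Deb94]{Deb94} O. Debarre, \emph{Degrees of curves in abelian varieties}, Bull. Soc. Math. France \textbf{122} (1994).

\bibitem[Del74]{Del74} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974).

\bibitem[EGFS]{EGFS} P. Engel, O. de Gaay Fortman and S. Schreieder, \emph{Matroids and the integral Hodge conjecture for abelian varieties}, arXiv:2507.15704.

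\bibitem[ES26]{ES26} P. Engel and S. Schreieder, \emph{On the degree of subvarieties on abelian varieties}, arXiv:2606.31894.

\bibitem[Far23]{Far23} B. Farb, \emph{Rigidity of moduli spaces and algebro-geometric constructions}, arXiv:2302.06369.

\bibitem[FP]{FP} R. Fringuelli and R. Pirisi, \emph{The Picard group of the universal abelian variety and the Franchetta conjecture for abelian varieties}, Michigan Math. J. \textbf{68} (2019).

\bibitem[Gao17]{Gao17} Z. Gao, \emph{A special point problem of Andr\'e--Pink--Zannier in the universal family of abelian varieties}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{17} (2017).

\bibitem[Gao20]{Gao20} Z. Gao, \emph{Mixed Ax--Schanuel for the universal abelian varieties and some applications}, Compos. Math. \textbf{156} (2020).

\bibitem[HZ01]{HZ01} M. Harris and S. Zucker, \emph{Boundary cohomology of Shimura varieties III}, M\'em. Soc. Math. Fr. \textbf{85} (2001).

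\bibitem[KV04]{KV04} A. Kresch and A. Vistoli, \emph{On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. \textbf{36} (2004).

\bibitem[Loo88]{Loo88} E. Looijenga, \emph{$L^2$-cohomology of locally symmetric varieties}, Compositio Math. \textbf{67} (1988).

\bibitem[Mar20]{Mar20} O. Martin, \emph{On a conjecture of Voisin on the gonality of very general abelian varieties}, Adv. Math. \textbf{369} (2020).

\bibitem[Mes87]{Mes87} N. Mestrano, \emph{Conjecture de Franchetta forte}, Invent. Math. \textbf{87} (1987).

\bibitem[MT93]{MT93} N. Mok and W.-K. To, \emph{Eigensections on Kuga families of abelian varieties, and finiteness of their Mordell--Weil groups}, J. Reine Angew. Math. \textbf{444} (1993).

\bibitem[Mum77]{Mum77} D. Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. \textbf{42} (1977).

\bibitem[Pir89]{Pir89} G. P. Pirola, \emph{Curves on generic Kummer varieties}, Duke Math. J. \textbf{59} (1989).

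\bibitem[Shi72]{Shi72} T. Shioda, \emph{On elliptic modular surfaces}, J. Math. Soc. Japan \textbf{24} (1972).

\bibitem[Sil85]{Sil85} A. Silverberg, \emph{Mordell--Weil groups of generic abelian varieties}, Invent. Math. \textbf{81} (1985).

\bibitem[SS90]{SS90} L. Saper and M. Stern, \emph{$L_2$-cohomology of arithmetic varieties}, Ann. of Math. \textbf{132} (1990).

\bibitem[Voi18]{Voi18} C. Voisin, \emph{Chow rings and gonality of general abelian varieties}, Ann. H. Lebesgue \textbf{1} (2018).

\bibitem[Voi26]{Voi26} C. Voisin, \emph{On the Chow ring of very general abelian varieties and a question of Pirola}, arXiv:2607.07053.

\bibitem[VZ84]{VZ84} D. Vogan and G. Zuckerman, \emph{Unitary representations with non-zero cohomology}, Compositio Math. \textbf{53} (1984).

\end{thebibliography}

\end{document}
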